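\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\A}{{\bf A}}
\newcommand{\B}{{\bf B}}
\newcommand{\E}{{\bf E}}
\newcommand{\e}{{\bf e}}
\newcommand{\bb}{{\bf b}}
\newcommand{\kk}{{\bf k}}
\newcommand{\vv}{{\bf v}}

\begin{document}
{\bf Particulate and Non-Particulate Quantum States of the Curvature-Coupled Electromagnetic Field in Space-Times without Symmetry}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textit{Abstract}\\
{\footnotesize Coupling the electromagnetic potential to the Ricci curvature gives it a mass tensor $M^{\mu\nu}$. Broadbridge, Becirevic and Hoxley found that in some spatially flat FLRW models a finite, growing set of modes turns from oscillators into repellers that carry no particles. Here the constraint is solved exactly and all symmetry assumptions are dropped. In any spatially compact space-time with $M^{00}\ne0$, a state with only positive frequencies at short distances (a Hadamard state) exists if and only if $M^{00}>0$ and $M^{ij}$ is negative definite. The state may then be chosen to be a Fock vacuum. The obstruction is local, and the construction extends to non-compact space. Consequently one repeller at one instant excludes every such state of the whole field. For negative squared masses with $M^{0i}=0$, the repellers are counted by comparison with the Hodge Laplacian. In an inhomogeneous expanding universe whose squared mass tends to $-m_\infty^2$, the number per unit volume with growth rate above $r\in(0,m_\infty)$ tends to $(m_\infty^2-r^2)^{3/2}/2\pi^2$. The Cauchy problem with a Lorentzian mass tensor is also shown to be well posed.}

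\bigskip

\textit{keywords:} vacuum instability, Proca field, curvature coupling, Hadamard states, number operators, Weyl law.

\section{Introduction}

A harmonic oscillator has a ground state, and its position operator can only add energy to that state. This one-sidedness is what makes it possible to speak of quanta. A field that is a sum of oscillators inherits a vacuum and a set of number operators. If a force constant changes sign, the oscillator becomes a repeller, which has neither.

A gravitational field changes force constants. In reference \cite{BD}, Broadbridge and Deutscher showed how accelerating expansion converts the modes of a scalar field into repellers, one after another. In reference \cite{BBH}, Broadbridge, Becirevic and Hoxley carried this to the electromagnetic potential coupled to curvature. They considered spatially flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) models in which all four components obey the same Klein--Gordon equation with time-dependent mass. At each time they found finitely many repellers, whose number grows as the cube of the expansion factor $a$. The other modes were assigned a Fock vacuum. The treatment of the Proca constraint was left open.

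That constraint matters. Mode calculations in cosmological backgrounds show that the longitudinal wave can have negative kinetic energy \cite{HCP} or a growth rate that is unbounded in the wave number \cite{CJKM}. Recently, Chiang, Garcia-Saenz and Sang \cite{CGS} showed that a negative squared mass always comes with one of these two defects, for a class of Petrov type D backgrounds and within the eikonal approximation. They identify both restrictions as possible loopholes. Rigorous quantum theories have been constructed on general space-times for a scalar mass and several variants \cite{FP,MMV,Few,FK}, but a tensor mass is not among the cases treated there. Even the classical Cauchy problem with a tensor mass was left open for general space-times by Steininger and Chru\'sciel \cite{SC}.

The real universe is not homogeneous, so we ask which of these conclusions survive when there is no separation of variables. Result 1 settles the Cauchy problem. Result 2, the main one, is a necessary and sufficient condition for the existence of a state that is particle-like at short distances. It concerns the true time-dependent dynamics and uses no approximation. It shows that the loss of particles cannot be confined to a finite subsystem, as it was in reference \cite{BBH}. Result 3 extends the decomposition into repellers to inhomogeneous space-times, and replaces the $a^3$ law by the full asymptotic distribution of growth rates.

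\section{Quadratic Hamiltonians and the Particle Interpretation}

\subsection{Oscillators and Repellers}
Let $z=(q,p)$ be a pair of real fields on a manifold $\Sigma$, and let $J(q,p)=(p,-q)$. We write $(\cdot,\cdot)$ for the $L^2$ product and $\langle\cdot,\cdot\rangle$ for the product of quantum states. Both are antilinear in the first argument. A quadratic Hamiltonian and its equation of motion are
\begin{equation}\label{Ham}
H_t(z)=\tfrac12(z,\mathcal H_tz),\qquad \dot z=J\mathcal H_tz,
\end{equation}
where $\mathcal H_t$ is a real symmetric differential operator, smooth in $t$.

Freeze the coefficients at one time. A smooth eigenvector of $J\mathcal H_t$ with eigenvalue $s$, $\Rea s>0$, is an \emph{unstable mode}. The basic example is the simple repeller $\frac12(p^2-s^2q^2)$. Eigenvalues are invariant under Bogoliubov transformations, so such a mode cannot be converted into a number operator \cite{Wil,BBH}.

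\subsection{Particulate States}
A quantum field consists of operators $\Phi_t(f)$, linear in the compactly supported smooth pair $f$ and symmetric for real $f$, on an invariant domain in a Hilbert space. They satisfy (\ref{Ham}) and the canonical commutation relations (CCR)
\[
[\Phi_t(f),\Phi_t(f')]=i(f,Jf')\qquad(f,f'\text{ real}).
\]
A \emph{state} is a unit vector $\Omega$ in that domain for which $u_t(f)=\Phi_t(f)\Omega$ is a vector-valued distribution on $\Sigma$, smooth in $t$. The representation is arbitrary, so mixed states are included.

In a time-dependent background one cannot expect an exact ground state. One can still ask that the field only add energy to $\Omega$ at short wavelengths. Take Fourier transforms with $e^{-i(\tau t+\kk\cdot x)}$. The wave front set $\WF(u)$ is the closed conic set of points and covectors $(\tau,\kk)$ near which localised transforms of $u$ fail to decay faster than every power, in norm. We call the state \emph{particulate} if
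\begin{equation}\label{part}
\WF(u)\subset\{\tau>0\}.
\end{equation}
The usual Hadamard condition requires $\WF(u)$ to lie in the positive-frequency half of the light cone \cite{Rad,SVW}, and reference \cite{Few} extends it to other cones. When $\partial_t$ is timelike, the usual condition implies (\ref{part}). Ruling out particulate states therefore rules out Hadamard states.

\subsection{A Sum Rule}
For real compactly supported data $z$, put $x_z(t)=u_t(Jz)$. By (\ref{Ham}), $\dot x_z=u_t(\mathcal H_tz)$. The CCR then give $\Ima\langle x_z,\dot x_z\rangle=H_t(z)$. Let $\chi(t)$ be real, smooth and compactly supported, with $\int\chi^2dt=1$, and let
\[
\mathcal F_z(\tau)=\frac1{2\pi}\Big\|\int\chi(t)e^{-i\tau t}x_z(t)\,dt\Big\|^2 .
\]
By Plancherel's theorem, in every state,
\begin{equation}\label{sum}
\int\tau\,\mathcal F_z(\tau)\,d\tau=\int\chi^2H_t(z)\,dt .
\end{equation}
This is a time-dependent form of the energy-weighted sum rule of many-body theory \cite{Tho}. The CCR also give $|(z,Jz')|\le\|x_z\|^2+\|x_{z'}\|^2$, and hence the uncertainty relation
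\begin{equation}\label{unc}
\int(\mathcal F_z+\mathcal F_{z'})\,d\tau\ge|(z,Jz')| .
\end{equation}

\section{Electromagnetic Field with a Mass Tensor}

\subsection{Coupling to Curvature}
Space-time is $I\times\Sigma$, where $I$ is an open interval and $\Sigma$ is a connected oriented 3-manifold without boundary. The metric $g$ is smooth with signature $(+,-,-,-)$, and both $dt$ and $\partial_t$ are timelike. With $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$, the Lagrangian density and field equation are
\begin{equation}\label{Lag}
\mathcal L=\sqrt{|g|}\left(-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac12M^{\mu\nu}A_\mu A_\nu\right),\qquad
\nabla_\mu F^{\mu\nu}+M^{\nu\mu}A_\mu=0 .
\end{equation}
Here $M^{\mu\nu}$ is any smooth symmetric tensor. The case of interest is
\[
M^{\mu\nu}=(m^2-\xi R)g^{\mu\nu}-\zeta R^{\mu\nu}.
\]
Signs follow the field equation of reference \cite{BBH}, so that $R_{\mu\nu}=-\Lambda g_{\mu\nu}$ in de Sitter space.

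One difference from that reference should be noted. Its wave equation applies the scalar Laplace--Beltrami operator to each component $A^\mu$, and is not the Euler--Lagrange equation of (\ref{Lag}). For $M=0$, (\ref{Lag}) is Maxwell's conformally invariant theory, which has no repellers. The model finally quantised in reference \cite{BBH} is a flat-space Proca field with negative time-dependent squared mass. With its constraint imposed, that model is the case of (\ref{Lag}) in which $g$ is flat and $M$ is a negative function of time multiplying $g$.

\subsection{Elimination of the Constraint}
Fix any time-independent Riemannian metric on $\Sigma$ with which to do vector calculus. Write $\phi=A_0$, $\e=\dot\A-\nabla\phi$ and $\B=\curl\A$. Relative to the auxiliary volume element,
\[
\mathcal L=\tfrac12\e\cdot\varepsilon\e+\e\cdot\gamma\B-\tfrac12\B\cdot\beta\B+\tfrac12\mu\phi^2+\phi\,\bb\cdot\A-\tfrac12\A\cdot\kappa\A .
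\]
The symmetric matrix $\varepsilon$ is positive definite because $dt$ is timelike, and $\beta$ is positive definite because $\partial_t$ is timelike. Up to a common positive factor, $(\mu,b^i,\kappa^{ij})$ equals $(M^{00},M^{0i},-M^{ij})$. \emph{Throughout, we assume that $\mu$ does not vanish.}

The momentum conjugate to $\A$ is $\E=\varepsilon\e+\gamma\B$. Put $\rho=\dv\E$. Variation of $\phi$ gives Gauss's law, which is solved by
\[
\phi=-(\rho+\bb\cdot\A)/\mu .
\]
The remaining variables $z=(\A,\E)$ are unconstrained. Define
\[
Z=Dz=(\E,\B,\A,\rho)=(\E,\curl\A,\A,\dv\E).
\]
The Legendre transformation gives (\ref{Ham}) with $\mathcal H_t=D^*QD$, where the symmetric matrix $Q(t,x)$ is defined by
\begin{equation}\label{Q}
Z\cdot QZ=(\E-\gamma\B)\cdot\varepsilon^{-1}(\E-\gamma\B)+\B\cdot\beta\B+\A\cdot\kappa\A+\frac{(\rho+\bb\cdot\A)^2}{\mu}.
\end{equation}
Thus $Q$ is positive definite exactly when $\mu>0$ and $\kappa>0$.

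The ten components of $Z$ obey
\begin{equation}\label{L}
\dot Z=LZ,\qquad L=\mathbb JQ,\qquad\mathbb J=DJD^* .
\end{equation}
Since $\curl\nabla=0$ and $\dv\curl=0$, the skew-adjoint operator $\mathbb J$ is only of first order:
\[
\mathbb J(Y_1,Y_2,Y_3,Y_4)=(-\curl Y_2-Y_3,\ \curl Y_1,\ Y_1-\nabla Y_4,\ -\dv Y_3).
\]
Written out, (\ref{L}) is
\begin{align}
\dot\E&=-\curl(\beta\B-\gamma^t\e)-\kappa\A+\phi\bb,&\dot\B&=\curl\e,\label{Max}\\
\dot\A&=\e+\nabla\phi,&\dot\rho&=-\dv(\kappa\A-\phi\bb).\label{Long}
\end{align}
The relations among the components of $Z$ are recorded by
\[
CZ=(\dv\E-\rho,\ \dv\B,\ \curl\A-\B),\qquad CD=0,\quad CL=0 .
\]
The two blocks (\ref{Max}) and (\ref{Long}) are coupled only through undifferentiated terms. A real characteristic covector with $\tau\ne0$ lies either on the light cone, from (\ref{Max}), or on the \emph{longitudinal cone} $\mu\tau^2+2\tau\,\bb\cdot\kk-\kk\cdot\kappa\kk=0$, from (\ref{Long}). That $M$ acts as a second metric is familiar from the St\"uckelberg form of the theory \cite{RS}.

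\subsection{The Cauchy Problem}
Put $\vv=\bb/\mu$ and $K=\kappa+\mu\vv\vv^t$. The longitudinal cone is $\mu(\tau+\vv\cdot\kk)^2=\kk\cdot K\kk$. We call the mass tensor \emph{hyperbolic} if $K/\mu>0$, that is, if $M/M^{00}$ is an inverse Lorentzian metric with $dt$ timelike. Both signs of $\mu$ are allowed. For global solutions we require:

\smallskip
(G) \emph{The slices $t=$ const are spacelike Cauchy surfaces of a Lorentzian metric $\tilde g$ whose causal vectors include those of $g$ and of $(M/M^{00})^{-1}$.}
\smallskip

\noindent If $\Sigma$ is compact, (G) always holds, with $\tilde g=c(t)^2dt^2-h_0$ for a fixed metric $h_0$ and large $c(t)$. It also holds whenever the slices are Cauchy surfaces of $g$ and longitudinal waves are not superluminal.

We use the standard theorem on symmetric hyperbolic systems \cite[Section 5]{Bar}. Suppose that a first-order system on a globally hyperbolic manifold has a symmetric principal symbol that is positive definite on future timelike covectors. Then smooth data and sources determine a unique smooth solution, with causal propagation and continuous dependence. Distributional data are covered by duality.

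Add $\vv\times(\curl\A-\B)$ to the right side of the first equation in (\ref{Long}). With $\pounds_\vv$ the Lie derivative of 1-forms, $\nabla(\vv\cdot\A)=\pounds_\vv\A+\vv\times\curl\A$. So (\ref{Long}) becomes
\[
\dot\A+\pounds_\vv\A+\nabla(\rho/\mu)=\e-\vv\times\B,\qquad
\dot\rho+\dv(\rho\vv)+\dv(K\A)=0 .
\]
Multiply the first equation by the positive matrix $\mu K$. The principal symbol of the pair is then
\[
\begin{pmatrix}(\tau+\vv\cdot\kk)\mu K&K\kk\\(K\kk)^t&\tau+\vv\cdot\kk\end{pmatrix}.
\]
It is positive definite when $\tau+\vv\cdot\kk>(\kk\cdot K\kk/\mu)^{1/2}$. The pair (\ref{Max}) is symmetrised by the $(\E,\B)$ block of $Q$. Its symbol is positive at $dt$ and nonsingular inside the future light cone, so it is positive there. By (G), the whole system is symmetric hyperbolic with respect to $\tilde g$.

It remains to propagate $CZ=0$. The quantities $\dv\B$ and $\dv\E-\rho$ are constant in time. The divergence-free field ${\bf Y}=\curl\A-\B$ obeys $\dot{\bf Y}=\curl(\vv\times{\bf Y})$, so it is transported along $\partial_t+\vv$. That vector is timelike for $\tilde g$, so each of its integral curves meets the initial slice. Hence ${\bf Y}=0$, and the added term vanishes. Conversely, every solution of (\ref{Lag}) solves the modified system. We have shown:

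\medskip\noindent{\bf Result 1.} \textit{If $M$ is hyperbolic and (G) holds, arbitrary smooth data $(\A,\E)$ on a slice determine a unique smooth solution of (\ref{Lag}). It depends continuously on the data and propagates within the cones of $\tilde g$.}\medskip

The proof is unchanged if the Maxwell term is multiplied by a positive function. Taking $g$ to be Gordon's optical metric then answers the question in reference \cite{SC}, for slices satisfying (G).

The evolution is symplectic. Any Fock representation of the initial CCR therefore defines a quantum field, for either sign of $\mu$. The question is whether any state is particulate.

\section{Field Quantization}

\subsection{Established Methods}
For constant positive mass, the Proca equation reduces to a Klein--Gordon equation. Hadamard states were developed on that basis in references \cite{FP,MMV,Few}. Fewster and Klein \cite{FK} added variable mass matrices for multiplets, electromagnetic backgrounds and scalar couplings. A tensor mass brings a second cone, which may touch or cross the light cone.

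We shall separate positive from non-positive frequencies, which never requires the two cones to be separated from each other. The decoupling technique is Taylor's \cite{Tay}. Pseudodifferential constructions of states originate with Junker \cite{Jun} and were developed in references \cite{GW,CM}. First, however, we find what is necessary.

\subsection{A Local Obstruction}\label{obs}
Suppose that a state is particulate near a point $o$. Use coordinates there, with the auxiliary metric Euclidean. Because $\WF(u)$ is closed and conic, there are a neighbourhood of $o$ and a constant $c>0$ such that $\tau\ge2c|\kk|$ on $\WF(u)$ over that neighbourhood. Choose real cut-offs $\chi(t)$ and $\psi(x)$ supported within it, with $\int\chi^2=\int\psi^2=1$.

For a unit vector $\kk$ and a real number $w$, let $z_\lambda$ and $z'_\lambda$ be the real and imaginary parts of the longitudinal wave packet
\begin{equation}\label{packet}
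\A=\frac1{i\lambda}\nabla\big(\psi e^{i\lambda\kk\cdot x}\big),\qquad
\E=\frac{w}{i\lambda}\,\psi e^{i\lambda\kk\cdot x}\,\kk .
\end{equation}
For this packet $Z=\psi e^{i\lambda\kk\cdot x}(0,0,\kk,w)+O(\lambda^{-1})$. Hence, as $\lambda\to\infty$,
\begin{equation}\label{lim}
H_t(z_\lambda)+H_t(z'_\lambda)\to\tfrac12\int\psi^2\,\mathcal S\,dx,\qquad
\lambda\,(z_\lambda,Jz'_\lambda)\to-w,
\end{equation}
where the first limit is uniform for $t$ in the support of $\chi$, and
\[
\mathcal S=\kk\cdot\kappa\kk+(w+\bb\cdot\kk)^2/\mu .
\]
The functions $\mathcal F_{z_\lambda}$ and $\mathcal F_{z'_\lambda}$ involve localised Fourier transforms of $u$ at $(\tau,\pm\lambda\kk)$. For $\tau\le c\lambda$ they are therefore $O((\lambda+|\tau|)^{-n})$ for every $n$. So (\ref{sum}) and (\ref{unc}) give
\[
\int\chi^2\big[H_t(z_\lambda)+H_t(z'_\lambda)\big]dt\ \ge\ c\lambda\,|(z_\lambda,Jz'_\lambda)|-o(1).
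\]
Let $\lambda\to\infty$, and then shrink the supports to $o$. The constant $c$ does not change, so at $o$
\[
\kk\cdot\kappa\kk+(w+\bb\cdot\kk)^2/\mu\ \ge\ 2c|w|\qquad\text{for all real }w .
\]
Taking $w$ large shows that $\mu>0$. Next take $w=-\bb\cdot\kk\pm\epsilon$, with the sign for which $|w|\ge\epsilon$. Then $\kk\cdot\kappa\kk\ge2c\epsilon-\epsilon^2/\mu$, which is positive for small $\epsilon>0$. Thus $\kappa>0$. Neither hyperbolicity nor any global assumption was used.

\subsection{Separation of Positive Frequencies}
Now suppose that $\mu>0$ and $\kappa>0$ everywhere. Then $M$ is hyperbolic, and we assume (G). Since $Q>0$, it symmetrises (\ref{L}). The symbol is nonsingular on the future timelike covectors of $\tilde g$, so (\ref{L}) is itself symmetric hyperbolic.

Let $\Psi^n$ denote the properly supported classical pseudodifferential operators of order $n$ on $\Sigma$, depending smoothly on $t$. The sign $\equiv$ means equality up to a smooth kernel, and a bar denotes complex conjugation of a kernel. The self-adjoint operator $\Theta=-i\mathbb J$ has the real symmetric principal symbol
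\[
j(Y_1,Y_2,Y_3,Y_4)=(-\kk\times Y_2,\ \kk\times Y_1,\ -Y_4\kk,\ -\kk\cdot Y_3).
\]
For $\kk\neq0$ its range is six-dimensional and equals the kernel of the principal symbol of $C$.

The principal symbol of $L$ is $i\ell$, where $\ell=jQ$. This matrix is self-adjoint for the inner product defined by $Q$, and it has constant rank. Its spectral projections $\pi_+$ and $\pi_-$, on the positive and on the negative eigenvalues, are therefore smooth for $\kk\ne0$. We shall repeatedly use Sylvester's theorem: if matrices $\ell_1,\ell_2$ have disjoint spectra, then $y\mapsto\ell_1y-y\ell_2$ is invertible.

We first construct $P_+\in\Psi^0$, with principal symbol $\pi_+$, such that
\begin{equation}\label{P}
P_+^2\equiv P_+,\qquad\mathcal DP_+\equiv0,\qquad\text{where }\mathcal DT=\dot T-[L,T].
\end{equation}
Suppose that $P$ has principal symbol $\pi_+$, with $P^2-P\in\Psi^{-n}$ and $\mathcal DP\in\Psi^{1-n}$. For $n=1$ this is automatic. Replace $P$ by $3P^2-2P^3$. This changes $P$ by an element of $\Psi^{-n}$, keeps $\mathcal DP\in\Psi^{1-n}$, and gives $P^2-P\in\Psi^{-n-1}$.

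Apply the derivation $\mathcal D$ to $P^2-P$. The symbol $d$ of $\mathcal DP$ of order $1-n$ is seen to satisfy $d\pi_++\pi_+d=d$, so it is off-diagonal with respect to $\pi_+$. By Sylvester's theorem, $i[\ell,y]=d$ has a unique off-diagonal solution $y$, smooth and homogeneous of degree $-n$. Adding to $P$ an operator with principal symbol $y$ advances $n$ to $n+1$. Asymptotic summation gives (\ref{P}).

Since $L$ is real, $P_-=\overline{P_+}$ also satisfies (\ref{P}), with principal symbol $\pi_-$. We claim that
\begin{equation}\label{four}
P_\pm P_\mp\equiv0,\qquad CP_\pm\equiv0,\qquad(1-P_+-P_-)D\equiv0,\qquad P_+\Theta P_-^*\equiv0 .
\end{equation}
In each case call the operator $T$. If $T$ were not smoothing, it would have a leading homogeneous symbol $y$ that is not identically zero. We show that $y=0$. Complex conjugation supplies the lower signs.

\begin{enumerate}
\item For $T=P_+P_-$ we have $y=\pi_+y\pi_-$. Also $\mathcal DT\equiv0$, so $[\ell,y]=0$. Sylvester's theorem gives $y=0$.
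\item For $T=CP_+$ we have $y=y\pi_+$. Also $CL=0$ gives $\dot T\equiv-TL$, so $y\ell=0$. As $\ell$ is invertible on the range of $\pi_+$, $y=0$.
\item For $T=(1-P_+-P_-)D$, step (1) gives $\pi_\pm y=0$. Step (2) and $CD=0$ give $CT\equiv0$. So $y$ takes values in the range of $j$, which is the range of $\pi_++\pi_-$. Hence $y=0$.
\item For $T=P_+\Theta P_-^*$ we have $y=\pi_+y\pi_-^*$. The identity $L\Theta+\Theta L^*=0$ gives $\dot T\equiv LT+TL^*$, so $\ell y=y\ell^*$. Sylvester's theorem gives $y=0$.
\end{enumerate}

\subsection{Construction of the Vacuum}
Work at one time $t_0$, and put $V=P_+\Theta P_+^*$. Since $\Theta=-iDJD^*$ and $\overline\Theta=-\Theta$, the last two relations in (\ref{four}) give
\begin{equation}\label{split}
\Theta\equiv V-\overline V .
\end{equation}
The principal symbol of $V$ is $\pi_+j\pi_+^*=\pi_+\ell Q^{-1}$. It is non-negative, and positive definite on the range of $\pi_+^*$. Let $\Lambda_1$ be a symmetric operator with principal symbol $|\kk|$. Then
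\[
G=V+(1-P_+)\Lambda_1(1-P_+)^*
\]
is symmetric with positive definite principal symbol. Taking a square root order by order gives $G\equiv G_1G_1^*$ with $G_1\in\Psi^{1/2}$. Moreover $V\equiv P_+GP_+^*$.

Let $\Pi Z=(\A,\E)$, so that $\Pi D=1$, and define
\[
W_0=(\Pi P_+G_1)(\Pi P_+G_1)^*\ge0 .
\]
By (\ref{split}), $W_0-\overline W_0=-iJ+S$, where $S$ is a smooth self-adjoint kernel with $\overline S=-S$. Fewster and Strohmaier \cite[Section 2]{FS} proved that every smooth self-adjoint kernel is dominated by a real, smooth, non-negative one. Choose such a kernel $S_1\ge S/2$, and put $W=W_0+S_1-S/2$. Then, exactly,
\[
W\ge0,\qquad W-\overline W=-iJ .
\]
These are the conditions for $\langle u_{t_0}(f),u_{t_0}(f')\rangle=(f,\overline Wf')$ to define a quasi-free state on the CCR. Result 1 extends the field to all times.

To check (\ref{part}), let $U=Du$, which solves (\ref{L}). The components of $(D\Pi-1)Z$ are zero or are components of $CZ$. So (\ref{four}) gives $D\Pi P_+\equiv P_+$, and therefore
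\[
(1-P_+)DWD^*(1-P_+)^*\equiv0 .
\]
This operator is the covariance of $(1-P_+)U$ at $t_0$, so that vector-valued distribution is smooth at $t_0$. Furthermore
\[
(\partial_t-L)(1-P_+)U=-(\mathcal DP_+)U
\]
is smooth. Symmetric hyperbolicity makes $(1-P_+)U$ smooth at all times. Here and below, the scalar Sobolev estimates extend to Hilbert-space values by summing over an orthonormal basis.

The equation $(\partial_t-L)U=0$ confines $\WF(U)$ to $\det(\tau-\ell)=0$. In particular $\kk\ne0$ on $\WF(U)$, and away from $\kk=0$ the family $P_+$ acts microlocally as a pseudodifferential operator on space-time \cite[Theorem 18.1.35]{Hor}. For $\tau\le0$ the matrices $\tau-\ell$ and $1-\pi_+$ have no common null vector. Elliptic regularity then excludes $\tau\le0$ from $\WF(U)$. Since $u=\Pi U$, the state is particulate.

Finally we purify the state, as in reference \cite{Ver}. Write $\overline W=\Gamma+\frac i2J$, and complete the real test data in the inner product $\Gamma$. Then $\frac12(f,Jf')=\Gamma(f,Of')$ for a skew contraction $O$, with polar decomposition $O=\mathcal I|O|$. Put $\Gamma'=\Gamma(\cdot,|O|\,\cdot)$. On the $\Gamma'$-completion, $\mathcal I$ is an orthogonal complex structure and $\frac12(f,Jf')=\Gamma'(f,\mathcal If')$. Hence $\Gamma'+\frac i2J$ is the two-point function of the vacuum of an irreducible Fock representation.

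Because $\Gamma'\le\Gamma$, the distribution $u'$ of this vacuum is the image of $u$ under a bounded operator. Thus $\WF(u')\subset\WF(u)$. Together with Section \ref{obs}, this proves the main result.

\medskip\noindent{\bf Result 2.} \textit{Let $M^{00}$ be nowhere zero, and consider the condition}
\begin{equation}\label{crit}
M^{00}>0\quad\textit{and}\quad M^{ij}\ \textit{is negative definite}.
\end{equation}
\textit{(i) If (\ref{crit}) fails at a point, then no state, in any representation, is particulate near that point.}

\noindent\textit{(ii) If (\ref{crit}) holds everywhere and (G) holds, there is an irreducible Fock representation with a particulate vacuum. The wave front set lies in the positive-frequency halves of the light cone and the longitudinal cone.}

\noindent\textit{In particular, for compact $\Sigma$, a particulate state exists if and only if (\ref{crit}) holds everywhere.}

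\subsection{One Repeller Suffices}
Let $\Sigma$ be compact, and suppose that there is an unstable mode $z$ at some time $t$. The frozen dynamics conserve $(Dz,QDz)$, so this quantity vanishes for the mode. If $Q$ were non-negative on the whole slice, it would follow that $QDz=0$, and hence $sz=J\mathcal H_tz=0$. That is impossible. So $Q$ has a negative direction at some point $o$. There either $\mu<0$ or $\kappa$ has a negative eigenvalue, and in both cases $\mathcal S<0$ for some $(\kk,w)$.

By (\ref{lim}), every small ball near $o$ then supports data of negative energy. Disjoint balls give an infinite-dimensional subspace on which $H_t$ is negative definite, and this meets every subspace of finite codimension. Therefore:

\medskip\textit{If there is one unstable mode at one instant, the field has no particulate state. Its frozen Hamiltonian remains unbounded below after any finite number of degrees of freedom has been removed.}\medskip

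For the couplings in (\ref{Lag}), this gives the conclusion of reference \cite{CGS} on compact slices without symmetry or the eikonal approximation. It also shows that, once the constraint is imposed, the modes complementary to the repellers of reference \cite{BBH} have no particle-like vacuum.

The failure can be detected. To lowest order, $\mathcal F_z(-\omega)$ is proportional to the excitation probability of a two-level detector of gap $\omega$ coupled to $\Phi_t(Jz)$. By (\ref{sum}), in every state,
\[
\int_0^\infty\omega\,\mathcal F_z(-\omega)\,d\omega\ \ge\ -\int\chi^2H_t(z)\,dt .
\]
Add these inequalities for the two packets (\ref{packet}), supported where $\mathcal S<0$. The right side tends to a positive constant as $\lambda\to\infty$. In a particulate state the left side would decay faster than every power of $\lambda$.

As an illustration, take $m=0$ and a perfect fluid of density $\varrho>0$ and pressure $p$ that flows along $\partial_t$, orthogonally to the slices. In its rest frame $M=\mathrm{diag}(m_t^2,-m_x^2,-m_x^2,-m_x^2)$. Einstein's equations, in units with $8\pi G_N=1$, give
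\[
m_t^2=\xi(\varrho-3p)-\tfrac12\zeta(\varrho+3p),\qquad m_x^2=\xi(\varrho-3p)+\tfrac12\zeta(\varrho-p).
\]
Condition (\ref{crit}) becomes $m_t^2>0$, $m_x^2>0$, as evaluated in {\bf Table 1}. These are the stability inequalities known from FLRW mode analysis \cite{CJKM}. Result 2 shows that they decide the existence of particulate states, whether or not the fluid is homogeneous.

\begin{table}[h]
\caption{Particulate states for compact $\Sigma$ and $m_t^2\ne0$.}
\begin{tabular}{llll}
source&$m_t^2/\varrho$&$m_x^2/\varrho$&a particulate state exists\\\hline
radiation&$-\zeta$&$\zeta/3$&never\\
dust&$\xi-\zeta/2$&$\xi+\zeta/2$&iff $2\xi>|\zeta|$\\
vacuum energy&$4\xi+\zeta$&$4\xi+\zeta$&iff $4\xi+\zeta>0$\\\hline
\end{tabular}
\end{table}

\section{Counting the Repellers}

\subsection{Reality of the Growth Rates}
Let $\Sigma$ be compact and freeze the time. Suppose that on this slice $g=N^2(dt^2-h)$ and $M^{0i}=0$, and use $h$ as the auxiliary metric. Then $\varepsilon=\beta=1$, $\gamma=0$, $\bb=0$ and $\E=\e$. If $M$ is hyperbolic but violates (\ref{crit}), both $\mu_1=-\mu$ and $\kappa_1=-\kappa$ are positive. Choose constants such that
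\begin{equation}\label{pinch}
0<m_-^2\le\mu_1\le m_+^2,\qquad m_-^2\le\kappa_1\le m_+^2,
\end{equation}
and put $\delta=\frac12(m_+^2-m_-^2)$ and $s_*=\delta/m_-$. A mode with eigenvalue $s$ satisfies
\begin{equation}\label{mode}
\e=s\A-\nabla\phi,\qquad s\e+\curl\curl\A=\kappa_1\A,\qquad\dv\e=\mu_1\phi .
\end{equation}
Inhomogeneity couples waves of positive and negative energy, so $s$ is not obviously real. Let $s=s_1+is_2$ with $s_1>s_*$. Split $\A=\A_T+\A_L$ orthogonally into a divergence-free part and a gradient, with norms $n_T$ and $n_L$. These are not both zero, since otherwise $\e=0$ too. Split $\e$ likewise, and define
\[
\alpha=(\A_L,\kappa_1\A_L)\ge m_-^2n_L^2,\qquad\sigma=(\A_T,\kappa_1\A_L).
\]
Subtracting the constant $\frac12(m_+^2+m_-^2)$ from $\kappa_1$ does not change $\sigma$, so $|\sigma|\le\delta n_Tn_L$.

Pair the second equation of (\ref{mode}) with $\A_T$, using $\e_T=s\A_T$, and then with $\A_L$. This gives
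\begin{equation}\label{pair}
\Ima\sigma=\Ima(s^2)\,n_T^2,\qquad\bar s\,(\e_L,\A_L)=\alpha+\sigma .
\end{equation}
The other two equations give
\begin{equation}\label{pair2}
s\,(\e_L,\A_L)=\|\e_L\|^2-(\phi,\mu_1\phi),
\end{equation}
which is real. Hence $s^2(\alpha+\sigma)$ is real. By (\ref{pair}), this says that
\[
\Ima(s^2)\,\Xi=0,\qquad\text{where }\Xi=\alpha+\Rea\sigma+\Rea(s^2)\,n_T^2 .
\]
The first relation in (\ref{pair}) also gives $|s_2|n_T\le\delta n_L/2s_1$. Therefore
\[
\Xi\ \ge\ m_-^2n_L^2-\delta n_Tn_L+s_1^2n_T^2-\frac{\delta^2n_L^2}{4s_1^2}
\ \ge\ \Big(m_-^2-\frac{3\delta^2}{4s_1^2}\Big)n_L^2+\tfrac12s_1^2n_T^2\ >\ 0 .
\]
So $s$ is real. For a real mode, (\ref{pair}) and (\ref{pair2}) now give
\begin{equation}\label{Xi}
\|\e\|^2-(\phi,\mu_1\phi)=s\,(\e,\A)=\Xi>0 .
\end{equation}

\subsection{Comparison with the Hodge Laplacian}
Let $0\le\nu_1\le\nu_2\le\cdots$ be the eigenvalues of the Hodge Laplacian of $h$ on 1-forms, and let $n(\nu)$ be the number of them strictly below $\nu$. Let $\mathcal N(r)$ be the number of linearly independent modes with $\Rea s>r$. We use a crossing argument of Birman--Schwinger type.

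On the real space of fields $\e\in L^2$ with $\curl\e\in L^2$, define for $s>0$ the quadratic forms
\begin{align*}
X_s(\e)&=s^2\|\e\|^2+\|\curl\e\|^2,\\
Y_s(\e)&=\min_{\phi\in H^1}\big[s^2(\phi,\mu_1\phi)+(\e+\nabla\phi,\kappa_1(\e+\nabla\phi))\big].
\end{align*}
The minimiser is unique, linear in $\e$ and smooth in $s$. A field $\e$ lies in the kernel of the form $X_s-Y_s$ exactly when, with this minimiser,
\[
s^2\e+\curl\curl\e=\kappa_1(\e+\nabla\phi),\qquad\dv\kappa_1(\e+\nabla\phi)=s^2\mu_1\phi .
\]
On putting $\A=(\e+\nabla\phi)/s$, these equations are equivalent to (\ref{mode}). They imply $\nabla\dv\e=\nabla(\mu_1\phi)$, so $(\e,\phi)$ solves an elliptic system and is smooth. The kernel is therefore the space of modes of rate $s$.

Let $Y_s^0$ be the form obtained by setting $\mu_1=\kappa_1=1$. Both $X_s$ and $Y_s^0$ are diagonal in a basis of divergence-free and gradient eigenfields of the Hodge Laplacian. For a normalised eigenfield with eigenvalue $\nu$,
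\[
(X_s,Y_s^0)=(s^2+\nu,\ 1)\quad\text{or}\quad(X_s,Y^0_s)=\Big(s^2,\ \frac{s^2}{s^2+\nu}\Big),
\]
respectively. In both cases $Y_s^0/X_s=1/(s^2+\nu)$.

By (\ref{pinch}), $m_-^2Y_s^0\le Y_s\le m_+^2Y_s^0$. So $Y_s$ is compact relative to $X_s$. Its relative eigenvalues $\theta_1(s)\ge\theta_2(s)\ge\cdots$ are continuous in $s$, and the min-max principle gives
\begin{equation}\label{minmax}
\frac{m_-^2}{s^2+\nu_i}\le\theta_i(s)\le\frac{m_+^2}{s^2+\nu_i}.
\end{equation}
The number of modes of rate $s$ is the number of indices $i$ with $\theta_i(s)=1$.

If $\nu_i<m_-^2-r^2$, then $\theta_i$ exceeds $1$ just above $s=r$ and tends to zero at infinity. It therefore equals $1$ at some $s>r$. This gives a lower bound on $\mathcal N(r)$.

For the upper bound, let $s>s_*$ and let $\e\neq0$ be in the kernel. Since $\phi$ is a minimiser, its variation with $s$ does not contribute to the derivative, and (\ref{Xi}) gives
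\[
\partial_s(X_s-Y_s)(\e)=2s\big[\|\e\|^2-(\phi,\mu_1\phi)\big]>0 .
\]
By first-order perturbation theory, both one-sided derivatives of $\theta_i$ are negative wherever $\theta_i(s)=1$ with $s>s_*$. So each $\theta_i$ takes the value $1$ at most once in that range. If it does so at $s>r$, then $\nu_i<m_+^2-r^2$ by (\ref{minmax}).

These modes are simple repellers. Time reversal, $\mathcal T(\A,\E)=(\A,-\E)$, sends the rate $s$ to $-s$. Modes of rates $s$ and $s'$ are symplectically orthogonal unless $s+s'=0$. On the modes of one rate $s>s_*$, the form
\[
(\mathcal Tz,Jz')=(\A,\E')+(\E,\A')
\]
is symmetric, and it is positive definite by (\ref{Xi}). Take an orthonormal basis $z_i$ for it. The coefficients in $\sum(q_i\mathcal Tz_i+p_iz_i)$ are then canonical coordinates with Hamiltonian $-s\sum q_ip_i$. The canonical substitution $q_i=(sq_i'-p_i')/\sqrt{2s}$, $p_i=(sq_i'+p_i')/\sqrt{2s}$ turns this into $\frac12\sum(p_i'^2-s^2q_i'^2)$.

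\subsection{Approach to Exponential Expansion}
Now let $g=dt^2-a(t)^2\bar h_t$ with $a\to\infty$, where $\bar h_t$ converges uniformly to a smooth metric $\bar h$. Suppose that $M^{0i}=0$ and that $M^\mu{}_\nu\to-m_\infty^2\delta^\mu_\nu$ uniformly in orthonormal frames, with $m_\infty>0$. An example is an irrotational dust universe with $\Lambda>0$ whose metric has this form and whose density tends uniformly to zero. There $m_\infty^2=-m^2-(4\xi+\zeta)\Lambda$, provided that this is positive.

We may take $m_\pm\to m_\infty$, so that $s_*\to0$. By Dodziuk's theorem \cite{Dod}, the ratios of corresponding nonzero Hodge eigenvalues of $\bar h_t$ and $\bar h$ tend to $1$, uniformly in the index. The multiplicity of zero is topological. Weyl's law for 1-forms on $(\Sigma,\bar h)$ then gives $n(\nu)\sim a^3\,\mathrm{Vol}(\bar h)\,\nu^{3/2}/2\pi^2$ for each fixed $\nu>0$. Collecting these conclusions:

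\medskip\noindent{\bf Result 3.} \textit{Let $\Sigma$ be compact, with $g=N^2(dt^2-h)$, $M^{0i}=0$ and (\ref{pinch}) on a slice. Then $\mathcal N(r)\ge n(m_-^2-r^2)$ for every $r\ge0$. For $r\ge s_*$,}
\[
n(m_-^2-r^2)\le\mathcal N(r)\le n(m_+^2-r^2).
\]
\textit{For such $r$, all the rates counted are real, and these modes with their time reverses split off canonically as $\mathcal N(r)$ simple repellers. In the expanding space-times just described, for every $0<r<m_\infty$,}
\[
\lim_{t\to\infty}\frac{\mathcal N(r)}{\mathrm{Vol}(\Sigma_t)}=\frac{(m_\infty^2-r^2)^{3/2}}{2\pi^2}.
\]

\medskip
When $m_+=m_-$ the bounds coincide and $s_*=0$, so every unstable mode is counted exactly. The minimal-coupling de Sitter model of reference \cite{BBH} has effective squared mass $-2\Lambda/3$. With the constraint imposed on a flat torus, its total number of repellers per unit volume tends to $(2\Lambda/3)^{3/2}/2\pi^2$.

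\section{Conclusion}
Wherever Gauss's law determines $A_0$, the curvature-coupled electromagnetic field is an unconstrained Hamiltonian system whose energy density is the quadratic form (\ref{Q}). Strict positivity of that form decides whether the field has particles at short distances. If it holds, there is a Hadamard Fock vacuum, however the light cone and the longitudinal cone intersect. If it fails at one point, no choice of state or representation restores the particle interpretation there.

The repellers of reference \cite{BBH} are not an artefact of symmetry. They persist in inhomogeneous universes, and the late-time distribution of their growth rates depends only on the limiting mass. But they are always accompanied by infinitely many directions of negative energy, which excite small detectors in every state.

Some questions remain outside these results. At zeros of $M^{00}$ the constraint degenerates, and we have not treated them; Maxwell's theory itself is such a case. The count requires vanishing shift, $M^{0i}=0$ and no spatial boundary, and below the threshold $s_*$ it is only a lower bound. The metric has been prescribed throughout, so no claim is made about the contribution of the repellers to dark energy.

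\end{document}
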